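# Payload Implementability of Asynchronous Multiparty Protocols – A Deadlock-free Zielonka Theorem for Unbounded Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A global protocol that is not implementable can often be repaired by adding control data, called payload, to the messages it already has. Deadlock-free repairs of this kind were known only for special classes of protocols. We prove that finite payload suffices whenever the roles can agree on a start value and every loop is *rooted*, i.e., has a role from which messages lead to all its other roles. Choice is unrestricted and channels are unbounded, so the theorem covers global types with mixed choice, high-level message sequence charts and protocol state machines. The condition is exact: a protocol is rooted if and only if all its refinements by finite data are implementable in this way. Our implementations let roles settle choices in advance. We also study implementations that may not do so but may use unbounded payload. For global types with sender-driven choice, we prove that their existence is decidable, in polynomial time for any fixed number of roles.

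## 1 Introduction

Message-passing programs are hard to get right because every participant acts on a partial and possibly outdated view of the system. Multiparty session types (MSTs) [12] and high-level message sequence charts (HMSCs) therefore start from one global description of a protocol and derive a local machine for each role. This succeeds only if the protocol is *implementable*: some local machines produce exactly the specified executions and never deadlock.

Consider a pipeline $p\to q\to r\to s$ whose stages must use the same mode, $0$ or $1$, in each round:

$$
G_{\mathrm{pipe}} := p{\to}q{:}go.\; q{\to}r{:}go.\; \mu t.\; +\begin{cases} r{\to}s{:}0.\; q{\to}r{:}0.\; p{\to}q{:}0.\; t\\ r{\to}s{:}1.\; q{\to}r{:}1.\; p{\to}q{:}1.\; t\\ r{\to}s{:}end.\; q{\to}r{:}end.\; p{\to}q{:}end.\; 0\end{cases}
$$

This global type is not implementable. In each round, $p$, $q$ and $r$ send concurrently and nothing makes them agree. It can nevertheless be repaired without a single new message. Role $p$ selects the mode two rounds ahead and attaches it to its current message, and $q$ passes it on.

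**The Payload Implementability Problem.** For unmodified messages, implementability is well understood. Stutz [20] approached it through HMSCs, and Li et al. [13, 14] gave a complete projection and proved coNP-completeness for sender-driven choice. With mixed choice, the problem is undecidable [16, 21]. These results tell a designer when a protocol fails as written. They do not tell whether the failure is inherent in its pattern of communication.

Stutz formulated this second question as *payload implementability*, following Genest et al. [10], and gave one sufficient condition: the protocol's HMSC is local. The most permissive earlier condition we know for unbounded channels is controllable choice [6]. The type $G_{\mathrm{pipe}}$ satisfies neither.

**The Shape of Loops.** The communication graph of a loop has an edge $p\to q$ if $p$ sends to $q$ in the loop. Two classical conditions on these graphs lead to analogues of Zielonka's theorem [22]. We show that deadlock freedom is governed by a condition strictly between them.

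| The graph of every loop is | Finite payload yields |
|---|---|
| weakly connected | an implementation that may deadlock [9] |
| **rooted** | **a deadlock-free implementation (this work)** |
| strongly connected | a deadlock-free implementation with bounded channels [3] |

The last two rows assume a common start value. We dispense with it when only one role can send the first message.

**Contributions and Outline.** Section 2 introduces the model and Section 6 covers related work. Our contributions are the following.

- We prove that every rooted protocol has a deadlock-free implementation with finite payload, whatever its form of choice (Section 3).
- We prove that a protocol is rooted if and only if all its refinements by finite data have such an implementation. Otherwise, some refinement needs payload linear in the length of the execution. Rootedness is coNP-complete (Section 4).
- We consider *choice-preserving* implementations, which may use unbounded payload but cannot settle a choice in advance. We prove that their existence is decidable for sender-driven global types (Section 5).

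## 2 Protocols and Payload

**Executions and Charts.** We fix a set $\mathcal P$ of $k$ roles and a finite set $\mathcal V$ of messages. The event $p\triangleright q!m$ of role $p$ sends $m$ to $q$, and the event $q\triangleleft p?m$ of role $q$ receives it. The *interaction* $p{\to}q{:}m$ abbreviates the send followed by the receive.

A finite word of events is an *execution* if, in each prefix and on each channel $(p,q)$, the received messages form a prefix of the sent messages. It is *complete* if no message is pending at its end. Its *chart* is the tuple $X=(X_p)_{p\in\mathcal P}$ of its projections onto the roles. The *causal order* of $X$ is generated by the order of each $X_p$ and by matching the $j$-th send on a channel with the $j$-th receive. We concatenate tuples role by role, and write $X\le Y$ if every $X_p$ is a prefix of $Y_p$.

**Definition 2.1 (Protocol).** A *protocol* $G$ is a nondeterministic finite automaton over events that accepts only complete executions and in which every state lies on an accepting path. Its language $\mathcal L(G)$ is the set of charts of accepted words. We write $\mathrm{Pref}(G)$ for the set of charts $X$ with $X\le M$ for some $M\in\mathcal L(G)$.

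These are the protocol state machines of [21] in which termination is always possible, the assumption called $0$-reachability in [20]. They include global types with any form of choice, and HMSCs, for which one picks an execution of each block.

All paths to a state leave the same number of pending messages on a channel, since they have a common completion. Hence this number is bounded, and every cycle has equally many sends and receives on each channel. A *cycle* is any non-empty closed path. The bound concerns only the accepted words: other executions with the same charts may need unbounded channels.

**Definition 2.2 (System).** A *system* has a set $H$ of payloads, a set $\Lambda$ of *seeds*, and a state machine for each role. The machines use messages from $\mathcal V\times H$, may have $\varepsilon$-transitions, and have one initial state per seed. A run starts in the initial states for one seed, with empty FIFO channels. A configuration is *final* if all local states are final and all channels are empty. The system is *finite* if $H$, $\Lambda$ and all state sets are finite.

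A finite system with one seed is a communicating state machine (CSM). Several seeds model a value agreed upon when the session is opened. The *erasure* of a word or chart drops the payloads.

**Definition 2.3 (Payload implementability).** A system *implements* $G$ if

1. a final configuration is reachable from every reachable configuration, and
2. the erased charts of the runs that end in a final configuration are exactly $\mathcal L(G)$.

We call $G$ *payload implementable* if a CSM implements it, and *payload implementable with seeds* if a finite system does.

**Remark 2.4 (Deadlocks and infinite executions).** Condition 1 is stronger than the absence of stuck configurations required in [20]. We regard an infinite execution as specified if all its finite prefixes are, whereas [20] asks for one infinite path that covers them. By König's lemma, a finite implementation has exactly the specified infinite executions in our sense. Our impossibility proofs hold under either definition. They only use that the erased charts of all finite runs are exactly $\mathrm{Pref}(G)$.

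A global type is usually a skeleton, which an application equips with data and with constraints on that data.

**Definition 2.5 (Refinement).** A protocol $G'$ over messages $\mathcal V\times D$, with $D$ finite, is a *refinement* of $G$ if dropping the $D$-components maps its accepted words to accepted words of $G$.

The data of a refinement is part of the specification, so erasure does not remove it.

## 3 Rooted Protocols are Payload Implementable

### 3.1 Rooted Loops

**Definition 3.1 (Rooted protocols, initiators).** The *communication graph* of a cycle has the roles with an event in the cycle as vertices, and the channels it uses as edges. A *root* is a vertex from which all vertices are reachable. A protocol is *rooted* if the graph of every cycle has a root. A role $\iota$ is an *initiator* if, in every chart of $\mathcal L(G)$, no other role begins with a send.

Different cycles may have different roots, and a root need not be the role that chooses in the global type.

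**Example 3.2.** In $G_{\mathrm{pipe}}$, role $p$ is the initiator and the root of every cycle. Every protocol with two roles is rooted. The cycle $p{\to}q{:}m.\;r{\to}q{:}m$ is weakly connected but has no root.

**Lemma 3.3.** The graph of every cycle of a refinement of $G$ is the graph of a cycle of $G$. In particular, refinements of rooted protocols are rooted.

*Proof.* Let the refinement have a cycle $c$, so that it accepts $uc^nv$ for some $u,v$ and all $n$. Let $n$ be the number of states of $G$ and drop the data. An accepting path of $G$ for this word repeats a state at the boundaries of the copies of $c$. This gives a cycle labelled by a power of $c$. ∎

### 3.2 Generators

We describe local machines by finite-state sequential programs that take a seed as argument. Besides deterministic internal steps, a program can

- send a message to a role,
- wait for the next message from one named role, or
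- *pick* an element from a finite non-empty list.

Picks are resolved by an *oracle*, an infinite sequence of natural numbers that is eventually $0$. A pick consumes the next number and takes the element at that position, modulo the length of the list. Thus $0$ selects the first element.

Fix a seed and an oracle for each role. The programs *follow* a chart $M$ with payload if the program of every role $p$, with its receives answered as in $M$, performs exactly $M_p$ and terminates.

**Definition 3.4 (Generator).** A *generator* for a set $L$ of complete charts consists of finite sets of seeds and payloads and a program for each role, such that:

- **(G1)** for every seed and all oracles, the programs follow some complete chart whose erasure is in $L$;
- **(G2)** every chart of $L$ arises in this way.

**Lemma 3.5.** If $\mathcal L(G)$ has a generator, then $G$ is payload implementable with seeds.

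*Proof.* Read the programs as state machines, with picks and internal steps as $\varepsilon$-transitions and termination as the only final state. Take any finite run, record its picks, and pad them with zeros to oracles. Let $M$ be given by (G1).

By induction on the run, its chart is a prefix of $M$ and each program is at the corresponding point of its computation along $M$. Indeed, the next step of a role is determined by the seed, its oracle and the messages it has received. The $j$-th message received on a channel is the $j$-th one sent, which agrees with $M$ by induction.

Performing the remaining events of $M$ in causal order leads to a final configuration. If the run is already final, its chart is $M$. Together with (G2), this gives both conditions of Definition 2.3. ∎

**Lemma 3.6 (Union and product).** The empty set, the empty chart and single interactions have generators without picks. Generators are closed under finite unions and products, without new picks.

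*Proof.* The base cases are immediate, and the empty set has no seeds. For a union, take the disjoint union of the seed sets. For a product, take pairs of seeds and let each role run the first program and then the second.

Given oracles, (G1) for the first factor yields a chart $M_1$. Applied to the unconsumed parts of the oracles, (G1) for the second factor yields $M_2$. As $M_1$ is complete, messages in $M_1M_2$ are matched within each factor, so the programs follow $M_1M_2$. For (G2), concatenate the consumed parts of suitable oracles. ∎

Iteration is the only operation that needs coordination. Let $r\in S\subseteq\mathcal P$. We call a complete chart *$(r,S)$-broadcasting* if exactly the roles in $S$ have events, and each role in $S\setminus\{r\}$ has an event causally after an event of $r$.

**Lemma 3.7 (Iteration).** Consider a finite directed graph. Let each edge $(s,t)$ carry a non-empty set $F(s,t)$ of $(r,S)$-broadcasting charts that has a generator. Let $I(s_0,t_0)$ be the union, over all non-empty paths from $s_0$ to $t_0$, of the products of these sets. Then $I(s_0,t_0)$ has a generator in which only $r$ makes new picks.

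*Proof.* A *plan* is a triple $(s,t,\lambda)$ where $(s,t)$ is an edge, $\lambda$ is a seed for $F(s,t)$, and $t_0$ is reachable from $t$. The new seeds are the plans that start in $s_0$.

The *successors* of $(s,t,\lambda)$ are the plans that start in $t$, together with `stop` if $t=t_0$. We list `stop` first if it is available. Otherwise we list first a plan whose edge decreases the distance to $t_0$. Roles outside $S$ terminate at once. Each $p\in S$ runs this program:

```
cur := seed
while cur ≠ stop:
    let cur = (s, t, λ)
    if p = r then next := pick(successors of cur) else next := ⊥
    run the program of p for F(s,t) with seed λ, and meanwhile
        attach next to every message sent
        store every attached value other than ⊥ in next
    cur := next
```

Fix a seed and oracles. Suppose all roles of $S$ begin an iteration with the same plan $(s,t,\lambda)$, and $r$ picks $x$. By (G1) for $F(s,t)$ and the unconsumed oracles, the inner programs follow a complete chart $M$.

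Attach $x$ to each message of $M$ whose send is an event of $r$ or is causally after one in $M$. Attach $\bot$ to all others. The programs follow this chart during the iteration. As $M$ is broadcasting, every role of $S$ ends the iteration with `next` $=x$. So the roles begin the next iteration with the same plan, or all stop.

The oracle of $r$ is eventually $0$, so `stop` is picked after finitely many iterations. The product of the charts of the iterations proves (G1). For (G2), apply (G2) to each factor of a given chart, and let $r$ pick the corresponding plans. ∎

### 3.3 From Rooted Loops to Broadcasts

One traversal of a rooted cycle need not be broadcasting, as $G_{\mathrm{pipe}}$ shows. Moreover, a path may switch between cycles with different roots. We handle both problems by induction on the set of channels that a path uses.

**Lemma 3.8.** Let $\mathcal A$ be a finite automaton over interactions in which every cycle has a root in a set $\mathcal P_0$ of roles. Then the charts of its accepting paths have a generator in which only roles of $\mathcal P_0$ pick.

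*Proof.* Let $\mathcal A$ have $n$ states and $k$ roles, and put $N=\max(n,k)$. For a set $E$ of channels, let $K_E(s,t)$ be the set of charts of paths from $s$ to $t$ that use exactly the channels in $E$. The language is a finite union of such sets, so it suffices to construct generators for them. We use induction on $|E|$. The set $K_\emptyset(s,t)$ is empty or consists of the empty chart.

Let $E\ne\emptyset$. A *round* is a path that uses exactly the channels in $E$, while none of its proper prefixes does. Let $R_j(s,t)$ be the set of charts of paths from $s$ to $t$ that consist of $j$ rounds. The last interaction of a round is the first one on its channel. Hence
$$R_1(s,t)=\bigcup K_{E\setminus\{e\}}(s,s')\cdot a,$$
where the union ranges over the transitions $s'\xrightarrow{a}t$ whose channel $e$ is in $E$. By induction and Lemma 3.6, every $R_j(s,t)$ has a generator.

Let $I(s,t)$ be the set of charts of paths from $s$ to $t$ that consist of a positive multiple of $N$ rounds. If all sets $R_N(s,t)$ are empty, so is $I(s,t)$.

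Otherwise, some path consists of $N\ge n$ rounds, and two of its round boundaries carry the same state. So some cycle uses exactly the channels in $E$, and the graph $E$ has a root $r\in\mathcal P_0$. Let $S$ be the vertex set of $E$. Every $q\in S$ is reached from $r$ by a path in $E$ with fewer than $k\le N$ edges. In any sequence of $N$ rounds, select a message on the $i$-th edge of this path from the $i$-th round. These messages form a causal chain from $r$ to $q$. Thus all charts in all sets $R_N(s,t)$ are $(r,S)$-broadcasting, and Lemma 3.7 gives a generator for $I(s,t)$.

Finally, a path that uses exactly $E$ splits into at least one round and a remainder that uses a proper subset $E'$ of $E$. So $K_E(s,t)$ is the finite union of the sets
$$R_j(s,s_2)\,K_{E'}(s_2,t)\quad(1\le j<N)\qquad\text{and}\qquad I(s,s_1)\,R_j(s_1,s_2)\,K_{E'}(s_2,t)\quad(0\le j<N).$$
Lemma 3.6 completes the induction. ∎

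Two more steps are needed, and both are proved in Appendix A. The first admits protocols that separate a send from its receive. The second removes the seeds.

**Lemma 3.9.** The language of every rooted protocol has a generator.

**Lemma 3.10.** Every rooted protocol with an initiator is implemented by a CSM.

**Theorem 3.11.** Every rooted protocol is payload implementable with seeds. If it has an initiator, it is payload implementable. In both cases, an implementation can be computed.

*Proof.* Combine Lemmas 3.5, 3.9 and 3.10. All constructions are effective. ∎

In these implementations, a role that has started never waits on two channels at once. Payload thus eliminates both mixed choice and races.

**On the Size of the Payload.** For automata over interactions with a fixed number of roles, payloads and local states need only polynomially many bits. A linear number of bits is necessary in general. Appendix A.3 proves both claims.

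## 4 Rootedness is Necessary for Refinements

**Lemma 4.1.** Let $G$ be a protocol that is not rooted. Then $G$ has a refinement $G'$ with $D=\{0,1\}$ that no finite system implements. Moreover, every implementation of $G'$, even an infinite one, needs $\Omega(n)$ bits of seed or payload on some run with $O(n)$ events.

*Proof.* Let $c$ be a cycle without a root, and let $G$ accept $uc^nv$ for all $n$. The graph of $c$ has two distinct strongly connected components $A$ and $B$ without incoming edges. Each contains a role that sends in $c$, say $a\in A$ and $b\in B$.

For $\beta\in\{0,1\}^n$, obtain $w_\beta$ from $uc^nv$ as follows. Sends in the $i$-th copy of $c$ carry the bit $\beta_i$. All other sends carry $0$, and receives carry the bit of their send. Only boundedly many messages are pending, so the words $w_\beta$, for all $n$ and $\beta$, are the accepted words of a refinement $G'$.

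Take an implementation of $G'$. For each $\beta$, choose a run with erased chart that of $w_\beta$, and order its events as in $w_\beta$. Let $\lambda_\beta$ be its seed. Let $U_\beta$ and $C_\beta$ be its parts for $u$ and $c^n$, including payloads. We claim that $\beta\mapsto(\lambda_\beta,U_\beta)$ is injective on $\{0,1\}^n$. This proves both statements, since $u$ is fixed.

Suppose $\beta\ne\beta'$ give the same pair $(\lambda,U)$. Consider the word formed by $U$, then the events of $A$ in $C_\beta$, then the events of $B$ in $C_{\beta'}$. It is an execution, because in $c$ the roles of $A$ receive only from $A$, and those of $B$ only from $B$. Each of its projections is a prefix of a projection of one of the two runs. So the system can perform it from seed $\lambda$, and its erased chart is a prefix of the chart of some $w_\gamma$.

By symmetry, assume $\beta_i=1$ and $\beta'_i=0$. Role $a$ sends bit $1$ in its $i$-th copy of $c$. Sends in $v$ carry $0$, so $|\gamma|\ge i$ and $\gamma_i=1$. But $b$ sends bit $0$ in its $i$-th copy, a contradiction. ∎

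**Theorem 4.2.** Let $G$ be any protocol.

1. All refinements of $G$ are payload implementable with seeds if and only if $G$ is rooted.
2. All refinements of $G$ are payload implementable if and only if $G$ is rooted and has an initiator.

*Proof.* Refinements inherit rootedness by Lemma 3.3, and they clearly inherit an initiator. So Theorem 3.11 gives sufficiency. Lemma 4.1 shows that rootedness is necessary.

Suppose $G$ has no initiator. Then there are roles $p\ne q$ and accepted words $w,w'$, possibly equal, such that $p$ begins with a send in $w$ and $q$ begins with a send in $w'$. Consider the refinement that accepts only $w$ with data $0$ and $w'$ with data $1$. A CSM for it has a single initial state for each role. So $p$ can begin by sending data $0$ while $q$ begins by sending data $1$. This is a prefix of neither chart. ∎

With an initiator, linear payload always suffices: the initiator selects a whole accepted word, and all messages carry it. The worst case over the refinements of such a protocol is therefore either constant or linear. Logarithmic devices such as vector clocks do not close the gap.

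**Example 4.3 (Why refinements are needed).** An individual protocol can be implementable without being rooted. Let $T_{xy}:=\mu t'.\,(x{\to}y{:}a.\,t'+x{\to}y{:}b.\,0)$ and
$$G_{\mathrm{ind}}:=\mu t.\,\big(p{\to}q{:}a.\,(r{\to}s{:}a.\,t+r{\to}s{:}b.\,T_{pq})\;+\;p{\to}q{:}b.\,T_{rs}\big).$$
This type describes two independent streams from $a^*b$, so it is implementable without payload. Yet its main loop is not even weakly connected.

The example also contradicts the lemma in [20] that implementable $0$-reachable global types are globally cooperative. The decidability claimed there still holds, as it is proved by other means in [13].

**A Characterisation of Languages.** Theorem 4.2 has a form that does not depend on how a protocol is written. A set of complete charts is *existentially bounded* if, for some $B$, each of them has an execution with at most $B$ pending messages per channel.

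**Corollary 4.4.** Let $L$ be non-empty and existentially bounded. The following are equivalent:

1. $L$ is the language of a rooted protocol.
2. For every finite $D$ and every monadic second-order (MSO) formula $\varphi$, the set of charts with data from $D$ that satisfy $\varphi$ and lie in $L$ after dropping the data is payload implementable with seeds.

Here, Definition 2.3 is read for sets of charts.

**Proposition 4.5.** Deciding whether a protocol is rooted is coNP-complete. It can be done in time $3^k\cdot|G|^{O(1)}$.

Both proofs are in Appendix B.

## 5 Choice-preserving Implementability is Decidable

In Section 3, a root settles choices in advance, and sometimes on behalf of other roles. This is appropriate for control decisions, but not when a branch depends on input that arrives later. We now allow payload to report the past only, and we put no bound on its size.

**Definition 5.1 (Choice-preserving system).** A possibly infinite system is *choice-preserving* if it has one seed, its machines are deterministic and have no $\varepsilon$-transitions, and each state has at most one send transition for each receiver and each message in $\mathcal V$.

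So a role chooses only among its visible sends, and the payload is a function of its history.

In this section, $G$ is *sender-driven*. It is an automaton over interactions whose final states have no outgoing transitions. At every other state $s$, the outgoing transitions have distinct labels and a common sender, which we call the sender of $s$. This covers all $0$-reachable global types of [20]. We write $L_s$ for the set of charts of accepting paths from $s$.

**Example 5.2.** The type
$$p{\to}q{:}0.\;q{\to}r{:}m.\;r{\to}s{:}0.\;0\;\;+\;\;p{\to}q{:}1.\;q{\to}r{:}m.\;r{\to}s{:}1.\;0$$
is not implementable as written. It has a choice-preserving implementation in which $q$ attaches the bit it received.

Two charts $X,Y$ are *compatible* if, for each $p$, one of $X_p,Y_p$ is a prefix of the other. Taking the longer word for each role gives a chart $X\vee Y$: execute $X$ and then the remaining events of $Y$.

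For a set $B$ of roles, let $M\setminus B$ be the largest prefix of $M$ without events of $B$. It consists of what can happen while the roles in $B$ stand still. We write $M\setminus x$ for $M\setminus\{x\}$.

**Lemma 5.3 (Characterisation).** For a sender-driven $G$, the following are equivalent:

1. A choice-preserving system implements $G$.
2. If $X,Y\in\mathrm{Pref}(G)$ are compatible, then $X\vee Y\in\mathrm{Pref}(G)$.
3. For every non-final state $s$ with sender $x$, the set $\{(aM)\setminus x\mid M\in L_t\}$ is the same for all transitions $s\xrightarrow{a}t$.

The proof is in Appendix C. Condition 3 says that what the other roles can do before $x$ chooses must not depend on that choice. The type $G_{\mathrm{pipe}}$ violates it, whereas $G_{\mathrm{ind}}$ satisfies it.

Condition 3 compares rational relations, for which equality is undecidable in general. We remove the ambiguity from these relations and apply the following result. A $k$-tape automaton is a finite automaton whose transitions each read a letter from one of $k$ tapes.

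**Theorem 5.4 ([11], [2, Thm. 2]).** It is decidable whether two $k$-tape automata have the same number of accepting paths for every tuple of words. For fixed $k$, this is decidable in deterministic polynomial time.

**Theorem 5.5.** It is decidable whether a sender-driven protocol has a choice-preserving implementation. For any fixed number of roles, this is decidable in polynomial time.

*Proof.* Let $d(s)$ be the distance from $s$ to a final state. At each non-final state, fix a *default* transition that decreases $d$. For $a=x{\to}y{:}m$ and $B\subseteq\mathcal P$, define an output $o(a,B)$ and a set $B^a$:

| Case | $o(a,B)$ | $B^a$ |
|---|---|---|
| $x\in B$ | empty | $B\cup\{y\}$ |
| $x\notin B$ and $y\in B$ | the send of $a$ | $B$ |
| $x,y\notin B$ | both events of $a$ | $B$ |

In each case, the definition of the causal order gives
$$(aM)\setminus B=o(a,B)\cdot(M\setminus B^a).\tag{$*$}$$

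Let $C(s,B)=\{M\setminus B\mid M\in L_s\}$. We build an automaton with one tape per role and states $(s,B)$, where $(s,B)$ is final if $s$ is. A transition $s\xrightarrow{a}t$ induces a transition from $(s,B)$ to $(t,B^a)$ labelled $o(a,B)$. However, if the sender of $s$ is in $B$, we keep only the default transition. Let $D(s,B)$ be the set of tuples accepted from $(s,B)$. By $(*)$, we have $D(s,B)\subseteq C(s,B)$.

This automaton is unambiguous. Two distinct accepting paths from one state first differ at some $(s,B)$ where the sender of $s$ is not in $B$. There they put different events at the same position of that sender's tape.

We claim that Condition 3 is equivalent to the following condition:
$$D(t,B^a)=D(s,B)\quad\text{for all } s\xrightarrow{a}t\text{ and all }B\text{ that contain the sender of }s.\tag{$\dagger$}$$

Assume Condition 3, and let $B$ contain the sender $x$ of $s$. As $(aM)\setminus B=((aM)\setminus x)\setminus B$, the set $C(t,B^a)$ is the same for all transitions from $s$. Hence it equals $C(s,B)$.

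It remains to show $C=D$. We show that $Z\in C(s,B)$ implies $Z\in D(s,B)$, by lexicographic induction on the number of events of $Z$ and $d(s)$. Final states are immediate. If the sender of $s$ is outside $B$, then $(*)$ splits off a non-empty output and leaves a shorter chart. Otherwise $Z\in C(t,B^a)$ for the default transition, and $d(t)<d(s)$. So $C=D$, and $(\dagger)$ follows.

Conversely, assume $(\dagger)$. Induction on the length of an accepting path from $s$ with chart $M$, using $(*)$ and $(\dagger)$, gives $M\setminus B\in D(s,B)$ for all $B$. Again $C=D$, and $(\dagger)$ for $B=\{x\}$ is Condition 3.

Transitions with empty label are the only transitions of their source and decrease $d$, so we can contract them. Labels with two events can be split. By unambiguity, each equation in $(\dagger)$ is then an instance of Theorem 5.4. There are $O(2^k|G|)$ equations, between automata of size $O(2^k|G|)$. Lemma 5.3 concludes the proof. ∎

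**On the Use of Multitape Automata.** The reduction also goes the other way. Take two deterministic $\ell$-tape automata with end markers. Normalise them so that they read all tapes to the end and then give a verdict.

Let a protocol begin with a choice between $x{\to}y{:}1$ and $x{\to}y{:}2$, and then simulate the chosen automaton. Reading $\sigma$ on tape $j$ becomes $p_j{\to}q_j{:}\sigma$. At the end, $q_1,\dots,q_\ell$ each send a fixed message to $z$, and $z$ sends the verdict to $z'$.

If the automata are equivalent, each $q_j$ attaches its word and $z$ computes the verdict. This is a choice-preserving implementation. If they are not, Condition 3 fails at the initial state. Hence any algorithm for our problem also decides equivalence of deterministic multitape automata.

## 6 Related Work

**Implementability without Payload.** Alur et al. [1] and Lohrey [16] studied the problem for HMSCs, and Stutz [20] transferred it to MSTs. Sender-driven protocols are now characterised for infinite state spaces [14] and for several network architectures [15]. Di Giusto et al. [7] handle unrestricted choice when a complement of the global type is given. All these works keep the messages fixed.

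**Payload with Deadlocks.** Mukund et al. [17] extended Zielonka's theorem to bounded channels, and Genest, Kuske and Muscholl [9] to existentially bounded ones. Bollig et al. [4] go beyond existential bounds. These constructions may reach configurations from which acceptance is impossible. Corollary 4.4 is a deadlock-free counterpart of the theorem in [9].

**Payload without Deadlocks.** The closest results are those for local-choice HMSCs [10], their compositional variant [8], controllable-choice HMSCs [6], and regular languages of charts [3]. The last one uses several initial states, as our seeds do.

Local-choice and controllable-choice HMSCs are rooted. Indeed, every cycle passes through a choice node. Either a single role can start after this node, or the cycle contains an event that precedes an event of every role that can start. In both cases we obtain a root. Theorem 3.11 thus covers these classes, although it uses seeds for controllable-choice HMSCs without an initiator. By Theorem 4.2, no sufficient condition that is preserved by refinement can go beyond rootedness.

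**Techniques.** Announcing future branches in the payload is due to [10] and [6]. Our construction nests such announcements, with a root and a lookahead for each set of channels. Induction on the letters that a word uses is standard in automata theory, and flooding along rooted graphs is familiar from distributed computing [5]. The forwarders of Appendix A.1 are modelled on an encoding of Stutz and D'Osualdo [21]. Condition 2 of Lemma 5.3 is a form of the coherence property of event structures [19], and its implementation is the usual full-information protocol. Proposition 4.5 parallels the coNP-completeness of connectivity conditions on loops [18].

## 7 Conclusion

We have shown that rooted loops are the exact condition under which a protocol and all its refinements have deadlock-free implementations with finite payload and a common start value. The form of choice, which decides between decidability and undecidability for unmodified messages, plays no part in this condition. For implementations that leave every choice with its sender, we have characterised the sender-driven protocols that unbounded payload can repair, and shown this class to be decidable. We have not given a procedure that decides whether finite payload suffices for an individual unrooted protocol, or for a choice-preserving implementation.

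## References

1. R. Alur, K. Etessami, M. Yannakakis. Realizability and verification of MSC graphs. *Theor. Comput. Sci.* 331, 2005.
2. V. Arvind, A. Chatterjee, P. Mukhopadhyay. Trading determinism for noncommutativity in Edmonds' problem. FOCS 2024. arXiv:2404.07986.
3. N. Baudru, R. Morin. Synthesis of safe message-passing systems. FSTTCS 2007.
4. B. Bollig, M. Fortin, P. Gastin. High-level message sequence charts: satisfiability and realizability revisited. 2025. arXiv:2504.19814.
5. B. Charron-Bost, M. Függer, T. Nowak. Approximate consensus in highly dynamic networks: the role of averaging algorithms. ICALP 2015.
6. M. Chmelík, V. Řehák. Controllable-choice message sequence graphs. MEMICS 2012. arXiv:1209.4499.
7. C. Di Giusto, É. Lozes, P. Urso. Realisability and complementability of multiparty session types. 2025. arXiv:2507.17354.
8. B. Genest. Compositional message sequence charts (CMSCs) are better to implement than MSCs. TACAS 2005.
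9. B. Genest, D. Kuske, A. Muscholl. A Kleene theorem and model checking algorithms for existentially bounded communicating automata. *Inf. Comput.* 204, 2006.
10. B. Genest, A. Muscholl, H. Seidl, M. Zeitoun. Infinite-state high-level MSCs: model-checking and realizability. *J. Comput. Syst. Sci.* 72, 2006.
11. T. Harju, J. Karhumäki. The equivalence problem of multitape finite automata. *Theor. Comput. Sci.* 78, 1991.
12. K. Honda, N. Yoshida, M. Carbone. Multiparty asynchronous session types. POPL 2008.
13. E. Li, F. Stutz, T. Wies, D. Zufferey. Complete multiparty session type projection with automata. CAV 2023.
14. E. Li, F. Stutz, T. Wies, D. Zufferey. Characterizing implementability of global protocols with infinite states and data. OOPSLA 2025.
15. E. Li, T. Wies. Implementability of global distributed protocols modulo network architectures. 2026. arXiv:2602.10320.
16. M. Lohrey. Realizability of high-level message sequence charts: closing the gaps. *Theor. Comput. Sci.* 309, 2003.
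17. M. Mukund, K. Narayan Kumar, M. Sohoni. Synthesizing distributed finite-state systems from MSCs. CONCUR 2000.
18. A. Muscholl, D. Peled. Message sequence graphs and decision problems on Mazurkiewicz traces. MFCS 1999.
19. M. Nielsen, G. Plotkin, G. Winskel. Petri nets, event structures and domains, part I. *Theor. Comput. Sci.* 13, 1981.
20. F. Stutz. Asynchronous multiparty session type implementability is decidable – lessons learned from message sequence charts. ECOOP 2023. arXiv:2302.11272.
21. F. Stutz, E. D'Osualdo. An automata-theoretic basis for specification and type checking of multiparty protocols. ESOP 2025.
22. W. Zielonka. Notes on finite asynchronous automata. *RAIRO Theor. Inform. Appl.* 21, 1987.

## A Proofs for Section 3

### A.1 Proof of Lemma 3.9: Separated Sends and Receives

Let $B\ge1$ bound the number of pending messages per channel in prefixes of accepted words of $G$. For each channel $(p,q)$, add *forwarder* roles $f^{pq}_0,\dots,f^{pq}_{B-1}$. Encode an accepted word $w$ as a word $\hat w$ of interactions. Counting from $0$, replace

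- the $i$-th send on $(p,q)$, with message $m$, by $p{\to}f^{pq}_{i\bmod B}{:}m$, and
- the $i$-th receive on $(p,q)$, with message $m$, by $f^{pq}_{i\bmod B}{\to}q{:}m$.

The send with number $i+B$ comes after the receive with number $i$. So each forwarder alternates between receiving a message and sending it on.

The encodings are accepted by the product $\hat G$ of $G$ with counters modulo $B$. A cycle of $\hat G$ comes from a cycle of $G$ in which the numbers of sends and receives on each channel are the same multiple of $B$. Its graph arises by replacing every edge $p\to q$ by $B$ paths of length two. A root of the original cycle is still a root. Lemma 3.8 thus gives a generator for $\hat G$ in which forwarders never pick.

We now eliminate the forwarders. Role $p$ stores the program states of all $f^{pq}_j$, started with the same seed. When its own program would send to a forwarder, $p$ runs that forwarder on this message up to its next send, and puts the resulting message on $(p,q)$. When the program of $q$ would receive from some $f^{pq}_j$, it receives from $p$.

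Suppose the old programs follow a chart whose erasure is the chart of $\hat w$. Give the $i$-th message on $(p,q)$ in $w$ the payload with which it was forwarded. Both $p$ and $q$ use the forwarders in the same cyclic order. So the new programs, with the same seed and oracles, follow this chart, whose erasure is the chart of $w$. Both (G1) and (G2) carry over. ∎

### A.2 Proof of Lemma 3.10: Removing the Seeds

Let $\iota$ be the initiator. For $M\in\mathcal L(G)$ and $q\ne\iota$, let $f_M(q)$ be the role from which $q$ receives first. It is undefined if $q$ has no events.

For each partial map $f$ that occurs, the accepted words with $f_M=f$ form a refinement without data, which is rooted by Lemma 3.3. Apply Lemma 3.9 to these refinements and take the union. In the resulting generator, each seed $\lambda$ determines a map $f_\lambda$. For every oracle, the first event of $q\ne\iota$ is then a receive from $f_\lambda(q)$, and $q$ has no events if this is undefined.

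In the CSM, $\iota$ first picks a seed $\lambda$ and then runs its program. Every message additionally carries $\lambda$. Each other role $q$ starts in a final *waiting* state. There it can receive from $p$ any message whose seed $\lambda$ satisfies $f_\lambda(q)=p$. In the same transition, it executes its program with seed $\lambda$ up to and including the first receive. It then continues with that program.

After the pick of $\iota$, a run of the CSM is a run of the generator in which roles start only when they take their first message. As in Lemma 3.5, its chart $X$ is a prefix of a chart $M$ given by (G1), and the run can be completed to $M$. Roles without events stay in their waiting states. By (G2), every chart of $\mathcal L(G)$ occurs.

Suppose the run is final but $X\ne M$. A causally minimal event of $M$ outside $X$ is a send, because all channels are empty. Its role has not terminated. Nor is it waiting, since only $\iota$ can begin with a send. This contradicts finality. ∎

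### A.3 The Size of the Payload

Let the *width* of a generator be the number of bits needed for a seed, a payload or a program state. A union of $m$ generators adds $O(\log m)$ to the largest width. A product sums the widths, up to the same additive term. Lemma 3.7 turns width $w$ into $O(w+\log n)$.

One induction step of Lemma 3.8 therefore turns $w$ into $O(N(w+\log|G|+k^2))$, and there are at most $k^2$ steps. The splitting in Appendix A.2 multiplies the number of states by at most $2^k$. So the width is polynomial in $|G|$ for fixed $k$.

For the lower bound, let $\iota$ send one message to each of $p$ and $r$. Continue with $m$ stages, each of which offers $p{\to}q{:}b.\;r{\to}q{:}b$ for $b\in\{0,1\}$. This automaton has $O(m)$ states and no cycles. If two different bit sequences used the same payloads in the two initial messages, $p$ could follow one and $r$ the other. So these payloads need $m$ bits in total.

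## B Proofs for Section 4

### B.1 Proof of Corollary 4.4

We use the main theorem of Genest, Kuske and Muscholl [9]. For a non-empty set $L$ of complete charts that is existentially bounded with bound $B$, the following are equivalent:

- $L$ is accepted by a CSM with payload and a global acceptance condition, where deadlocks are allowed.
- $L$ is MSO-definable.
- $L$ is the language of a protocol whose cycles have weakly connected graphs (a safe, globally-cooperative CMSC-graph in their terms).
- The executions of charts in $L$ with at most $B$ pending messages per channel form a regular language.

Let $L=\mathcal L(G)$ with $G$ rooted, and let $B$ bound the accepted words of $G$. Then $L$ is MSO-definable, and so is the set $L'$ in Statement 2. If $L'$ is empty, the system without seeds implements it. Otherwise, its $B$-bounded executions form a regular language. Keep those that $G$ accepts after dropping the data. They form a refinement of $G$ with language $L'$, and Theorem 4.2 applies.

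Conversely, Statement 2 with trivial $D$ and $\varphi$ shows that $L$ is payload implementable with seeds. A CSM can guess the seed locally and compare the guesses in its global acceptance condition. So $L=\mathcal L(G)$ for a protocol $G$ with weakly connected cycles.

If $G$ were not rooted, the refinement of Lemma 4.1 would have weakly connected cycles by Lemma 3.3. Its language would be MSO-definable and thus implementable with seeds by Statement 2. This contradicts Lemma 4.1. ∎

### B.2 Proof of Proposition 4.5

A cycle has no root if and only if there are disjoint sets $A,B$ of roles, both with events in the cycle, such that $A$ receives only from $A$ and $B$ only from $B$. Given $A$ and $B$, delete all receive transitions that violate this. Then look for a strongly connected component that contains a transition of $A$ and a transition of $B$. There are $3^k$ pairs $(A,B)$, which gives both upper bounds.

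For hardness, take a formula in conjunctive normal form. Use roles $t,t',f,f'$ and one role per variable, and write $x\rightleftarrows y$ for $x{\to}y{:}m.\;y{\to}x{:}m$.

The protocol is one loop through its initial state, which is also final. The loop begins with $t\rightleftarrows t'$ and $f\rightleftarrows f'$. For each clause in turn, it offers $t\rightleftarrows x$ for each positive literal $x$ and $f\rightleftarrows x$ for each negative literal $\neg x$.

Every cycle selects a literal from each clause, and its graph is symmetric. So it has a root if and only if some variable is joined to both $t$ and $f$. Hence a cycle without a root exists if and only if the formula is satisfiable. ∎

## C Proof of Lemma 5.3: Characterisation of Choice-preserving Implementability

**Lemma C.1.** Let $\rho,\rho'$ be accepting paths from the same state of a sender-driven protocol. Let $X$ be a prefix of both their charts that contains the sends of the first $j$ transitions of $\rho$. Then $\rho'$ begins with these transitions. In particular, no chart of $\mathcal L(G)$ is a proper prefix of a chart in $\mathrm{Pref}(G)$.

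*Proof.* Suppose the paths agree on $i<j$ transitions. They are then in the same non-final state, say with sender $x$. In both charts, the next event of $x$ is the send of the next transition. This event lies in $X$ and determines the transition. For the last claim, let $X$ be the whole chart of $\rho$, and recall that final states have no outgoing transitions. ∎

**1 ⇒ 2.** The erased charts of finite runs are exactly $\mathrm{Pref}(G)$. Take runs with compatible erased charts $X$ and $Y$. Their payloads agree on all common events, by induction along the causal order: the payload of a send is determined by the history of its role, and that of a receive by its send. So the charts with payload are compatible too. Each component of their join is a trace of the corresponding machine. Hence the system can perform the join, and $X\vee Y\in\mathrm{Pref}(G)$.

**2 ⇒ 1.** The states of role $p$ are charts $V\in\mathrm{Pref}(G)$, and the initial state is the empty chart.

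- A send $e$ is enabled if $Ve\in\mathrm{Pref}(G)$. Both the payload and the new state are $Ve$.
- A receive $e$ with payload $U$ is enabled if $V$ and $U$ are compatible and $(V\vee U)e\in\mathrm{Pref}(G)$. This chart is the new state.
- The state $V$ is final if $V\le M$ and $V_p=M_p$ for some $M\in\mathcal L(G)$.

This system is choice-preserving. By induction, after a run with erased chart $X$, the state of each role is the causal past of its last event, including that event. The chart $X$ is the join of these states, so $X\in\mathrm{Pref}(G)$ by Condition 2.

Conversely, the causal pasts of all events of a chart $M\in\mathcal L(G)$ lie in $\mathrm{Pref}(G)$. So every run with $X\le M$ extends to a run for $M$, which ends in a final configuration.

It remains to show that a final run has $X\in\mathcal L(G)$. Otherwise $X<M$ for some $M\in\mathcal L(G)$. As all channels are empty, a minimal event $e$ of $M$ outside $X$ is a send, say of role $p$ in state $V$. Then $Ve\in\mathrm{Pref}(G)$. Since $V$ is final, some $M'\in\mathcal L(G)$ has $V\le M'$ and $V_p=M'_p$. Condition 2 gives $M'\vee Ve=M'e\in\mathrm{Pref}(G)$, contradicting Lemma C.1.

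**2 ⇒ 3.** Let $u$ be the chart of a path from the initial state to $s$. For transitions $s\xrightarrow{a_i}t_i$ with $i=1,2$, let $C_i=\{(a_iM)\setminus x\mid M\in L_{t_i}\}$.

*First, every $Z\in C_1$ is a prefix of a member of $C_2$.* Let $e_2$ be the send of $a_2$. The charts $uZ$ and $ue_2$ are compatible and lie in $\mathrm{Pref}(G)$, so their join does too. By Lemma C.1, the join is a prefix of $ua_2M_2$ for some $M_2\in L_{t_2}$. As $Z$ has no event of $x$, we get $Z\le(a_2M_2)\setminus x$.

*Second, no member of $C_1$ is a proper prefix of another.* Otherwise, there are $Z=(a_1M)\setminus x$ and an event $e$ of a role $z\ne x$ such that $Ze$ is a prefix of a member of $C_1$. Put $X=uZ$ and $N=ua_1M$, and let $\rho$ be the accepting path of $N$. We have $Xe\in\mathrm{Pref}(G)$.

If $N_z=X_z$, then $N\vee Xe=Ne\in\mathrm{Pref}(G)$, contradicting Lemma C.1. So let $e'$ be the event of $z$ that follows $X_z$ in $N$. By maximality of $Z$, it is a receive whose send is not in $X$.

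Obtain $N'$ from $N$ by removing $e'$ and everything causally after it. Then $X\le N'$ and $N'_z=X_z$, so $N'e\in\mathrm{Pref}(G)$ by Condition 2. The chart $N'$ contains the sends of all transitions of $\rho$ up to and including the one with $e'$. By Lemma C.1, any accepting path whose chart extends $N'e$ begins with these transitions. Hence $e=e'$. But $Xe$ is a chart, so the send of $e'$ lies in $X$, a contradiction.

Now let $Z\in C_1$. The first claim and its symmetric version give $Z\le Z'\le Z''$ with $Z'\in C_2$ and $Z''\in C_1$. The second claim gives $Z=Z''$, so $Z\in C_2$. By symmetry, $C_1=C_2$.

**3 ⇒ 2.** We show for every state $s$: if $X$ and $Y$ are compatible prefixes of charts in $L_s$, then $X\vee Y$ is a prefix of a chart in $L_s$. We use lexicographic induction on the total number of events of $X$ and $Y$ and the distance $d(s)$ to a final state. If $s$ is final, both charts are empty. Otherwise, let $x$ be the sender of $s$.

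If $X$ or $Y$ has an event of $x$, let $s\xrightarrow{a}t$ be the transition determined by the first such event. It is unique by compatibility. If neither has one, take a transition that decreases $d$.

Each of $X$ and $Y$ is a prefix of a chart in $aL_t$. For a chart with an event of $x$, this holds by the choice of $a$. For a chart without one, it holds by Condition 3.

Remove from $X$ and $Y$ whichever events of $a$ they contain. The results $X'$ and $Y'$ are compatible prefixes of charts in $L_t$, and the induction measure has decreased. So $X'\vee Y'\le M$ for some $M\in L_t$, and therefore $X\vee Y\le aM\in L_s$. ∎
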